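\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\kk}{k}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Betti Numbers of Koszul Algebras Defined by Many Quadrics}
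\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramov, Conca, and Iyengar asked whether a Koszul algebra $R = S/I$ defined by $g$ quadrics always satisfies $\beta_i^S(R) \leq \binom{g}{i}$. This is known for LG-quadratic algebras, for almost complete intersections, and for $g \leq 4$. We prove the bound, for all $i$ and in every characteristic, whenever $I$ is unmixed of height at least $3200(\reg R)^4$. Consequently, among Koszul domains and Cohen-Macaulay Koszul algebras of any given regularity, at most finitely many Betti tables can violate it. We also prove the bound for every Koszul algebra with $g \geq 4(\pd_S R)^{5/3}$. In characteristic other than two, we show that for each fixed $i$ it holds up to a factor tending to one as $g \to \infty$ for all Koszul domains over an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

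Consider a quotient $R = S/I$ of a standard graded polynomial ring $S$ over a field $\kk$. When the minimal free resolution of $\kk$ over $R$ is linear, $R$ is called a \emph{Koszul algebra}; we refer to \cite{Conca} for a survey. The ideal of such a ring is generated by quadrics, and its syzygies behave in many ways like those of a quadratic monomial ideal. For instance, Backelin \cite{Backelin} and Kempf \cite{Kempf} proved that they lie in the degrees allowed by the Taylor resolution. It is an open problem whether the Taylor resolution also predicts how many syzygies there can be.

\begin{question}[{\cite[6.5]{ACI}}] \label{question}
Let $R = S/I$ be a Koszul algebra, where $I$ is minimally generated by $g$ quadrics. Must
\[ \beta_i^S(R) \leq \binom{g}{i} \]
hold for every $i$, and hence $\pd_S R \leq g$?
\end{question}

The answer is yes for LG-quadratic algebras, by degeneration to the monomial case. It is also yes when $g \leq 3$ by work of Boocher, Hassanzadeh, and Iyengar \cite{BHI}, when $\hgt I = g - 1$ by work of Mastroeni \cite{Mastroeni}, and when $g = 4$ by work of Mantero and Mastroeni \cite{MM}. These three results proceed by finding all possible Betti tables. For arbitrary $g$, the bound is known for the first row and for the diagonal of the Betti table taken one at a time \cite[3.4, 4.2]{BHI}, which gives $\beta_2^S(R) \leq 2\binom{g}{2}$.

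We approach the question from the side of large $g$, where no classification is available. Write $\bight I$ for the largest height of an associated prime of $I$, so that $I$ is unmixed exactly when $\bight I = \hgt I$. We prove:

\begin{main-thm}
Let $R = S/I$ be a Koszul algebra defined by $g$ quadrics, and set $r = \reg R$. Suppose that one of the following holds:
\begin{enumerate}[label = \textnormal{(\roman*)}]
\item $I$ is unmixed and $\hgt I \geq 3200\,r^4$.
\item $g \geq 1600\,r^2 \bight I$.
\item $g \geq 4(\pd_S R)^{5/3}$.
\end{enumerate}
Then $\beta_i^S(R) \leq \binom{g}{i}$ for all $i$. In particular, $\pd_S R \leq g$.
\end{main-thm}

Part (i) applies to domains and to Cohen-Macaulay rings. In each regularity, it settles both halves of Question \ref{question} for such rings apart from finitely many Betti tables (Corollary \ref{finite}). Regularity is bounded in many geometric situations. For example, the coordinate ring of a projectively normal variety $Y$ with $H^i(\OO_Y(j)) = 0$ for all $i, j > 0$ has regularity at most $\dim Y + 1$. Part (iii) needs no assumption on regularity or on associated primes. In $n$ variables, $g$ can be as large as $\binom{n+1}{2}$, and only the values $g < 4n^{5/3}$ remain open.

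We do not answer Question \ref{question} in full. Our constants are too large to give new cases with small $g$, and algebras with few quadrics and large regularity are not covered. For domains, we can still prove an asymptotic form of the bound with no hypothesis on regularity or projective dimension (Theorem \ref{asymptotic}).

The proofs compare two quantities. The diagonal entry $\beta_{i,2i}^S(R)$ falls short of $\binom{g}{i}$ by a definite amount, since a deficit far down the diagonal forces a deficit in every earlier column. On the other hand, the entries off the diagonal are small whenever the quadrics of $I$ stay linearly independent on a linear space of small dimension. We show that there is always such a space of dimension at most $8\bight I$. Under the hypotheses above, the deficit then outweighs the rest of the column for small $i$, and cruder estimates suffice for large $i$.

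\begin{notation}
Extending the ground field does not affect the Koszul property, the Betti table, or the set of heights of associated primes. We therefore take $\kk$ to be algebraically closed, of any characteristic unless stated otherwise. Throughout, $S = \kk[x_1, \dots, x_n]$, the ideal $I \subseteq S$ is minimally generated by $g \geq 1$ quadrics, and $R = S/I$. We abbreviate
\[ \beta_{i,j} = \dim_\kk \Tor_i^S(R, \kk)_j, \qquad \beta_i = \sum_j \beta_{i,j}, \qquad p = \pd_S R, \qquad r = \reg R. \]
Thus $r = \max\{j - i \mid \beta_{i,j} \neq 0\} \geq 1$. Logarithms are natural, and $e$ is their base.
\end{notation}

In \S \ref{background}, we recall minimal models and record some general estimates for Betti numbers. In \S \ref{width:section}, we introduce the width of an ideal of quadrics and bound it in terms of the associated primes; this section does not use the Koszul property. In \S \ref{diagonal:section}, we compare the diagonal of the Betti table of a Koszul algebra with the other entries. In \S \ref{main:section}, we bound the projective dimension and prove the Main Theorem.

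\section{Background} \label{background}

\subsection{Minimal Models}

We follow \cite[\S 7.2]{Avramov} and \cite[\S\S 2--3]{BHI}. The minimal model of $R$ is a DG algebra resolution $S[X] \to R$, where $X = X_1 \sqcup X_2 \sqcup \cdots$. Here $X_l$ is a finite set of variables of homological degree $l$, which are exterior for odd $l$ and polynomial for even $l$. The DG algebra $\kk[X] = \kk \otimes_S S[X]$ has homology $\Tor^S(R, \kk)$. If $R$ is Koszul, then every variable in $X_l$ has internal degree $l + 1$.

Assume that $R$ is Koszul. A monomial of $\kk[X]$ of homological degree $i$ that is a product of $j$ variables has internal degree $i + j$. Hence
\begin{equation} \label{monomial:count}
\beta_{i,i+j} \leq \#\{\text{monomials of homological degree $i$ with $j$ factors}\}.
\end{equation}
In particular, $\beta_{i,i+j} = 0$ for $j > i$. By the same degree count, the differential of $\kk[X]$ takes each variable to a linear combination of products of two variables. We set
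\[ \epsilon_l = |X_l|, \qquad E(t) = \sum_{l \geq 1} \epsilon_l t^l, \]
so that $\epsilon_1 = g$. (This indexing differs by one from the usual indexing of deviations.)

\begin{lemma} \label{recursion}
If $R$ is Koszul, then $\epsilon_l \leq \beta_{l,l+1} + \sum_{a + b = l - 1} \epsilon_a\epsilon_b$ for all $l \geq 1$, where the sum is over $a, b \geq 1$.
\end{lemma}

\begin{proof}
We have $\kk[X]_{l,l+1} = \kk X_l$ and $\kk[X]_{l+1,l+1} = 0$. So the kernel of the differential on $\kk X_l$ has dimension $\beta_{l,l+1}$. Its image lies in the span of the products of two variables whose homological degrees add up to $l - 1$.
\end{proof}

\subsection{Estimates for Betti Numbers}

Reducing modulo a maximal $R$-sequence of linear forms gives a ring in $p$ variables with the same Betti table as $R$. Therefore $g \leq \binom{p+1}{2}$, and the Koszul complex of that ring shows that $\beta_{i,i+j} \leq \binom{p}{i}\binom{p+j-1}{j}$. Summing over $j \leq r$, or over $j \leq i$, gives the following.

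\begin{lemma} \label{upper}
If $R$ is Koszul, then
\[ \beta_i \leq \binom{p}{i}(p+1)^r \qquad \text{and} \qquad \beta_i \leq \binom{p}{i}\binom{p+i}{i}. \]
\end{lemma}

There is also a lower bound. Deriving such bounds from pure diagrams of small regularity is a method of Erman \cite{Erman}.

\begin{lemma} \label{lower}
For all $i$, we have $\beta_i \geq \binom{p}{i}(p+1)^{-r}$.
\end{lemma}

\begin{proof}
By \cite{ES} and \cite{BS}, the Betti table of $R$ is a positive rational combination of pure diagrams. The diagram with degree sequence $d_0 < \cdots < d_s$ has the single entry $\pi_i = \prod_{l \neq i} |d_l - d_i|^{-1}$ in column $i$, placed in degree $d_i$. Every sequence that occurs has $s \leq p$ and $l \leq d_l \leq l + r$ for all $l$.

Suppose that $s = p$ and $i \leq p$, and put $a = d_i - i$. Then $\pi_p \leq 1/p!$, while
\[ \frac{1}{\pi_i} \leq i!\binom{i+a}{a} \cdot (p-i)!\binom{p-i+r-a}{r-a} \leq i!\,(p-i)!\,(p+1)^r. \]
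Hence $\pi_i \geq \pi_p\binom{p}{i}(p+1)^{-r}$. Now sum over the diagrams with $s = p$ and use $\beta_p \geq 1$.
\end{proof}

\subsection{Counting Quadrics}

\begin{lemma} \label{count}
If an ideal generated by at most $g$ quadrics in $h \geq 1$ variables contains all forms of degree $d \geq 2$, then $g \geq h^2/(d(d-1))$.
\end{lemma}

\begin{proof}
Comparing dimensions in degree $d$ gives $g\binom{h+d-3}{d-2} \geq \binom{h+d-1}{d}$. Equivalently, $g\,d(d-1) \geq (h+d-1)(h+d-2)$.
\end{proof}

\begin{cor} \label{many:quadrics}
We have $g \geq (\hgt I)^2/(2r^2)$.
\end{cor}

\begin{proof}
Killing a general linear form does not increase regularity \cite[20.20]{Eisenbud}. After killing $\dim R$ of them, we obtain an Artinian ring in $\hgt I$ variables that vanishes in degree $r + 1$. Apply the lemma with $d = r + 1$.
\end{proof}

\section{The Width of an Ideal of Quadrics} \label{width:section}

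We define the \emph{width} $w = w(I)$ to be the smallest dimension of a linear subspace of $\kk^n$ on which no nonzero quadric of $I$ vanishes identically. Restriction to such a subspace is injective on $I_2$, and a maximal $R$-sequence of linear forms cuts out one such subspace. Thus
\begin{equation} \label{width:trivial}
\sqrt{g} \leq w \leq p.
\end{equation}
The width controls the linear strand of the resolution.

\begin{lemma} \label{linear:strand}
For all $l \geq 1$, we have $\beta_{l,l+1} \leq g\binom{w}{l-1}$.
\end{lemma}

\begin{proof}
Choose coordinates in which the subspace is $x_{w+1} = \cdots = x_n = 0$. Every nonzero quadric of $I$ involves a monomial of $S' = \kk[x_1, \dots, x_w]$, so its leading monomial in the reverse lexicographic order lies in $S'$. Let $J \subseteq S'$ be generated by these $g$ leading monomials. The linear strand of $\init(I)$ depends only on its quadrics, so upper semicontinuity gives
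\[ \beta_{l,l+1} \leq \dim_\kk \Tor_{l-1}^{S'}(J, \kk)_{l+1}. \]
The last space is a subquotient of $\bigwedge^{l-1} S'_1 \otimes J_2$.
\end{proof}

For prime and unmixed radical ideals, sharp bounds on the linear strand in terms of the height are proved in \cite{HK} and \cite{CDS}. We need a bound that is proportional to $g$ and that allows nonreduced rings. It comes from the next theorem.

\begin{thm} \label{width:bound}
For every ideal $I$ generated by quadrics, $w(I) \leq 8\bight I$.
\end{thm}

The proof has two steps. We first bound the number of quadrics of $I$ that lie in an ideal of linear forms. We then show that large width forces this number to be large.

For a subspace $U \subseteq S_1$, set $m(U) = \dim_\kk (I_2 \cap US_1)$. If $U \neq 0$, set
\[ h(U) = \min\{m(U) - m(U') \mid U' \subseteq U \text{ a hyperplane}\}. \]

\begin{lemma} \label{minors}
Let $U \subseteq S_1$ have dimension $u \geq 1$. There is a matrix $\Phi$ of linear forms with $u$ rows such that $I_u(\Phi) \subseteq \Ann_S(UR)$ and $\hgt I_u(\Phi) \geq h(U)$.
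\end{lemma}

\begin{proof}
Let $M(U)$ be the kernel of the multiplication map $U \otimes S_1 \to R_2$. It has dimension $m(U) + \binom{u}{2}$. After fixing a basis of $U$, write a basis of $M(U)$ as the columns of $\Phi$. The cokernel of $\Phi$ maps onto $UR$, so $I_u(\Phi)$ annihilates $UR$.

Let $a \in U^*$ be nonzero, with kernel $U'$. The entries of the row $a\Phi$ span the space $(a \otimes 1)M(U) \cong M(U)/M(U')$, whose dimension is
\[ m(U) - m(U') + u - 1 \geq h(U) + u - 1. \]
The zero set of $I_u(\Phi)$ is the union of the linear spaces $V(a\Phi)$ for $[a] \in \PP^{u-1}$. Hence it has codimension at least $h(U)$.
\end{proof}

\begin{cor} \label{hub}
For every subspace $U \subseteq S_1$, we have $m(U) \leq \bight I \cdot \dim U$. Moreover, $g \leq \bight I \cdot \hgt I$.
\end{cor}

\begin{proof}
Put $b = \bight I$ and $c = \hgt I$. If $U \neq 0$, then $UR$ is a nonzero submodule of $R$, so its annihilator lies in an associated prime of $I$. The lemma gives $h(U) \leq b$, and the first claim follows by induction on $\dim U$.

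Now let $P \supseteq I$ be a minimal prime of height $c$, and take $U = P_1$ and $u = \dim U$. The prime $P/(U)$ has height $c - u$ and contains no linear forms. By Castelnuovo's bound (see \cite[\S 1]{CDS}), it contains at most $\binom{c-u+1}{2} \leq b(c-u)$ independent quadrics. Therefore $g \leq m(U) + b(c - u) \leq bc$.
\end{proof}

The second step uses tangent spaces to loci of quadrics of fixed rank. Alzati and Re \cite{AR} bound the dimensions of these loci for complete intersections.

\begin{prop} \label{section}
Let $D > 0$ be a real number such that $m(U) \leq D\dim U$ for all $U \subseteq S_1$. If $\chr \kk = 2$, assume also that $\hgt I \leq D$. Then $w(I) \leq d$ for every integer $d$ with $d \geq 8D$ and $d(d-2) \geq 8g$.
\end{prop}

\begin{proof}
Let $Q_\rho \subseteq I_2 \setminus \{0\}$ be the locally closed set of quadrics $q$ whose polar form $q(x + y) - q(x) - q(y)$ has rank $\rho$. We claim that
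\begin{equation} \label{rank:locus}
\dim Q_\rho \leq \min\{g, D(\rho + 1)\}.
\end{equation}
Fix $q \in Q_\rho$. Let $K \subseteq \kk^n$ be the radical of its polar form, and let $U \subseteq S_1$ be the $\rho$-dimensional space of linear forms vanishing on $K$. The tangent space to the matrices of rank $\rho$ at a matrix $A$ consists of the matrices that send $\ker A$ into the image of $A$. So if $q' \in I_2$ is tangent to $Q_\rho$ at $q$, then the polar form of $q'$ vanishes on $K \times K$.

When $\chr \kk \neq 2$, this says that $q' \in US_1$, and the tangent space has dimension at most $m(U) \leq D\rho$. When $\chr \kk = 2$, it says that $q'|_K$ is the square of a linear form. Linearly independent squares form a regular sequence in characteristic two, and the image of $I$ in $S/(U)$ has height at most $\hgt I$. So the tangent space has dimension at most $m(U) + \hgt I \leq D(\rho + 1)$. This proves \eqref{rank:locus}.

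Let $H$ be the affine space of linear maps $\phi: \kk^d \to \kk^n$. For $q \in Q_\rho$, put $H_q = \{\phi \in H \mid q \circ \phi = 0\}$. We next show that $H_q$ has codimension at least $\min\{g, D(\rho+1)\}$ in $H$. If $\rho = 0$, then $q$ is the square of a nonzero linear form, and the codimension is $d \geq D$.

Suppose that $\rho \geq 1$. For $\phi \in H_q$, the image of $\kk^d$ in $\kk^n/K$ is totally isotropic for the polar form, of some dimension $s \leq \min\{d, \rho/2\}$. The form on $\kk^n/K$ is nondegenerate, and it is alternating if $\chr \kk = 2$. Its totally isotropic $s$-dimensional subspaces therefore form a variety of dimension at most $s(\rho - s) - \binom{s}{2}$. So the maps $\phi \in H_q$ with a given value of $s$ have codimension at least
\[ d\rho - ds - s(\rho - s) + \binom{s}{2} = (d - s)(\rho - s) + \binom{s}{2} \]
in $H$. If $s \leq d/2$, this is at least $d\rho/4 \geq 2D\rho \geq D(\rho + 1)$. If $s > d/2$, it is at least $d(d-2)/8 \geq g$.

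It follows that the set of pairs $(q, \phi)$ with $0 \neq q \in I_2$ and $q \circ \phi = 0$ has dimension at most $\dim H$. Every nonempty fiber of its projection to $H$ has positive dimension, because $q$ can be rescaled. Hence the projection is not surjective. For $\phi$ outside its image, no nonzero quadric of $I$ vanishes on $\phi(\kk^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width:bound}]
Take $D = b = \bight I$ and $d = 8b$. By Corollary \ref{hub}, we have $m(U) \leq D\dim U$ for all $U$, and $d(d-2) \geq 48b^2 \geq 8g$. So Proposition \ref{section} applies.
\end{proof}

The ideal $(x_0x_1, \dots, x_0x_g)$ has width $g$. For prime ideals, the width is of smaller order than $g$ whatever the height may be.

\begin{prop} \label{prime:width}
If $I$ is prime and $\chr \kk \neq 2$, then $w(I) \leq 9g^{3/4}$.
\end{prop}

\begin{proof}
Let $U \subseteq S_1$ have dimension $u \geq 1$, and put $h = h(U)$. We claim that $h \leq u\sqrt{g}$. We may assume that $h \geq 1$, and then $u \geq 2$ since $I$ contains no reducible quadric. As $\Ann_S(UR) = I$, the matrix $\Phi$ of Lemma \ref{minors} satisfies $I_u(\Phi) \subseteq I$. On a general linear subspace $L \subseteq \kk^n$ of dimension $h$, it has rank $u$ away from the origin.

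The maximal minors of $\Phi|_L$ then span all forms of degree $u$ on $L$. This is the main result of \cite{INO}, and it can be seen as follows. The matrix gives a surjection of vector bundles on $\PP^{h-1}$, so its Eagon-Northcott complex is exact. After twisting, this complex is a resolution of $\OO(u)$ whose $l$-th term is a sum of copies of $\OO(-l)$ and whose augmentation is given by the minors. Since $H^l(\OO(-l)) = 0$ for $l \geq 1$, the augmentation is surjective on global sections.

Lemma \ref{count} now gives $g \geq h^2/u^2$, as claimed. By induction on $u$, we get $m(U) \leq u^2\sqrt{g}$. Multiplying by the inequality $m(U) \leq g$ and taking square roots yields $m(U) \leq ug^{3/4}$. Apply Proposition \ref{section} with $D = g^{3/4}$ and $d = \lceil 8g^{3/4} \rceil$.
\end{proof}

\section{The Diagonal of the Betti Table} \label{diagonal:section}

From now on, $R$ is a Koszul algebra. We begin by turning the bound on the linear strand into a bound on the whole minimal model.

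\begin{lemma} \label{series}
If $t, y > 0$ are real numbers with $gt(1+t)^w + ty^2 \leq y$, then $E(t) \leq y$. In particular, if $4gt^2(1+t)^w \leq 1$, then
\[ E(t) \leq 2gt(1+t)^w \leq \frac{1}{2t}. \]
\end{lemma}

\begin{proof}
By Lemmas \ref{recursion} and \ref{linear:strand}, the partial sums $E_N = \sum_{l \leq N} \epsilon_lt^l$ satisfy $E_N \leq gt(1+t)^w + tE_{N-1}^2$. Since $E_0 = 0$, induction gives $E_N \leq y$ for all $N$. For the second statement, take $y = 2gt(1+t)^w$.
\end{proof}

We measure the deficit on the diagonal by the numbers $\delta_i$ defined by
\[ \beta_{i,2i} = (1 - \delta_i)\binom{g}{i}, \qquad 0 \leq i \leq g. \]
The monomials of $\kk[X]$ of bidegree $(i, 2i)$ are the products of $i$ distinct variables from $X_1$, so $0 \leq \delta_i \leq 1$. Note that $\delta_i = 1$ for $i > r$.

\begin{prop} \label{off:diagonal}
If $1 \leq i \leq g/(11w)$, then
\[ \beta_i \leq \binom{g}{i}\left(\exp\left(\frac{3wi^2}{2g}\right) - \delta_i\right). \]
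\end{prop}

\begin{proof}
Set $\tau = 1.1\,i/g$ and $z = w\tau$. Then $\tau \leq z \leq 0.1$, and $g\tau^2 \leq z^2$ by \eqref{width:trivial}. For $y = g\tau(1 + 1.2z)$, we have
\[ g\tau(1+\tau)^w \leq g\tau e^z \leq g\tau(1 + 1.06z), \qquad \tau y^2 \leq g\tau z^2(1.12)^2 \leq 0.13\,g\tau z. \]
So Lemma \ref{series} gives $E(\tau) \leq y$. That is,
\[ \sum_{l \geq 2} \epsilon_l\tau^l \leq 1.2\,gw\tau^2 = 1.452\,\frac{wi^2}{g}. \]
Let $G(t) = \sum_s G_st^s$ count the monomials in the variables $X \setminus X_1$ by homological degree. Then
\[ \log G(\tau) \leq -\sum_{l \geq 2} \epsilon_l\log(1 - \tau^l) \leq \frac{1}{1 - \tau^2}\sum_{l \geq 2} \epsilon_l\tau^l \leq \frac{3wi^2}{2g}. \]
Since $i \leq g/11$, we have $i/(g - i + 1) \leq \tau$, and therefore $\binom{g}{i-s} \leq \tau^s\binom{g}{i}$. Every monomial off the diagonal involves a variable outside $X_1$, so \eqref{monomial:count} yields
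\[ \beta_i - \beta_{i,2i} \leq \sum_{s = 1}^i G_s\binom{g}{i-s} \leq \binom{g}{i}(G(\tau) - 1). \qedhere \]
\end{proof}

Next we show that a deficit in one column forces a deficit in the earlier ones. The first paragraph of the proof recalls the quadratic presentation of the diagonal subalgebra due to Boocher, Hassanzadeh, and Iyengar \cite[\S 3]{BHI}.

\begin{prop} \label{deficit}
If $2 \leq i \leq s \leq g$, then
\[ \delta_i \geq \frac{\delta_s}{2}\left(1 - \frac{s}{g}\right)^2\left(\frac{i}{s}\right)^2. \]
\end{prop}

\begin{proof}
Let $\Lambda = \kk[X_1]$, an exterior algebra on $g$ generators. We have $\kk[X]_{i,2i} = \Lambda^i$, and $\kk[X]_{i+1,2i}$ is spanned by $X_3\Lambda^{i-2}$ and $X_2X_2\Lambda^{i-3}$. The variables in $X_1$ and $X_2$ are cycles for degree reasons. Hence $\Tor_i^S(R, \kk)_{2i} = (\Lambda/J)_i$, where $J$ is the ideal generated by $\partial X_3 \subseteq \Lambda^2$. In other words, $\delta_i\binom{g}{i} = \dim J_i$.

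If $M$ is a finitely generated graded $\Lambda$-module generated in degree zero, then $\dim M_a/\binom{g}{a}$ is nonincreasing for $0 \leq a \leq g$. Indeed, passing to an initial submodule in a presentation of $M$ shows that $M$ has the Hilbert function of a direct sum of monomial quotients of $\Lambda$. The Hilbert function $f_a$ of such a quotient counts the $a$-element faces of a simplicial complex on at most $g$ vertices. Counting inclusions between faces gives $(a+1)f_{a+1} \leq (g-a)f_a$, as needed.

Applying this to $J(2)$, we find that $\dim J_i/\binom{g}{i-2} \geq \dim J_s/\binom{g}{s-2}$. Equivalently,
\[ \delta_i \geq \delta_s \cdot \frac{i(i-1)}{s(s-1)} \cdot \frac{(g-s+2)(g-s+1)}{(g-i+2)(g-i+1)}. \]
The proposition follows because $i(i-1) \geq i^2/2$ and $g - i + 2 \leq g$.
\end{proof}

The excess in Proposition \ref{off:diagonal} and the deficit in Proposition \ref{deficit} both grow like $i^2$, which is what lets us compare them in the next section. The first of these propositions already has the following consequence.

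\begin{thm} \label{asymptotic}
Let $R$ be a Koszul domain over an algebraically closed field of characteristic other than two. Then
\[ \beta_i \leq \binom{g}{i}\exp\left(\frac{14\,i^2}{g^{1/4}}\right) \qquad \text{for } 1 \leq i \leq \frac{g^{1/4}}{100}. \]
In particular, $\beta_i \leq (1 + o(1))\binom{g}{i}$ uniformly in $R$ as $g \to \infty$ with $i = o(g^{1/8})$.
\end{thm}

\begin{proof}
Combine Propositions \ref{prime:width} and \ref{off:diagonal}, using $\delta_i \geq 0$.
\end{proof}

Prime complete intersections of quadrics show that the leading constant $1$ is the best possible.

\section{The Projective Dimension and the Betti Number Bound} \label{main:section}

Parts (i) and (ii) of the Main Theorem will follow from a single statement about the width.

\begin{thm} \label{small:width}
Let $R = S/I$ be a Koszul algebra with $g \geq 200\,r^2w(I)$. Then $\pd_S R < g/3$, and $\beta_i \leq \binom{g}{i}$ for all $i$.
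\end{thm}

We treat the projective dimension first.

\begin{lemma} \label{pd:bound}
Suppose that $g \geq 200\,r^2w$, and set $t_0 = 7r(\log g)/g$. Then $4gt_0^2(1+t_0)^w \leq 1$ and $p < g/3$.
\end{lemma}

\begin{proof}
Since $w \geq \sqrt{g}$, we have $r^2 \leq \sqrt{g}/200$ and $g \geq 40000$. Also $wt_0 \leq 0.035\log g$. Therefore
\[ 4gt_0^2(1+t_0)^w \leq 196\,r^2(\log g)^2g^{-0.965} \leq 0.98(\log g)^2g^{-0.465}. \]
The right side decreases for $g \geq 40000$ and is less than $1$ at $g = 40000$. This proves the first claim. It also gives $t_0 \leq 1/400$, so that $\log(1 + t_0) \geq 0.99\,t_0$.

By \eqref{monomial:count}, row $j$ of the Betti table satisfies $\sum_i \beta_{i,i+j}t_0^i \leq E(t_0)^j$. Combining this with Lemmas \ref{lower} and \ref{series}, we obtain
\[ \frac{(1+t_0)^p}{(p+1)^r} \leq \sum_i \beta_it_0^i \leq (1 + E(t_0))^r \leq \left(1 + \frac{1}{2t_0}\right)^r \leq g^r. \]
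Taking $r$-th roots gives $g^{6.9p/g} \leq (p+1)g$. Suppose that $y = 3p/g \geq 1$. Then $p + 1 \leq yg$, and so $g^{2.3y} \leq yg^2$. This is impossible, since $g^{2.3y} > g^{y-1}g^2 \geq yg^2$.
\end{proof}

Below, we twice use the inequality
\begin{equation} \label{exp}
e^z \leq 1 + 1.2z \qquad \text{for } 0 \leq z \leq 0.3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{small:width}]
By Lemma \ref{pd:bound}, it remains to bound $\beta_i$ for $2 \leq i \leq p$, where $p < g/3$. We distinguish three ranges.

\textsc{Case (1):} Suppose that $i \leq 6r$. Since $g/(11w) \geq 18r^2$, Proposition \ref{off:diagonal} applies. We have $3wi^2/(2g) \leq 0.0075(i/r)^2 \leq 0.27$, so \eqref{exp} gives
\[ \beta_i \leq \binom{g}{i}\left(1 + 0.009\left(\frac{i}{r}\right)^2 - \delta_i\right). \]
If $i > r$, then $\delta_i = 1 > 0.009 \cdot 36$. If $i \leq r$, apply Proposition \ref{deficit} with $s = r + 1$. Here $\delta_s = 1$ and $s \leq 2r \leq g/100$, so $\delta_i \geq 0.1(i/r)^2$. Either way, $\beta_i < \binom{g}{i}$.

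\textsc{Case (2):} Suppose that $6r < i < r\log g$, and set $t = 3i/g$. Then $t < t_0 \leq 1/400$, so Lemmas \ref{series} and \ref{pd:bound} show that $E(t) \leq F$, where $F = 6ie^{wt}$. Put $v = r/(2F) \leq 1$.

Give a monomial of $\kk[X]$ of homological degree $l$ with $j$ factors the weight $t^lv^j$. Only monomials with at most $r$ factors are needed to bound $\beta_i$ in \eqref{monomial:count}, and each of those in homological degree $i$ has weight at least $t^iv^r$. Comparing with the total weight of all monomials gives
\[ \beta_it^iv^r \leq \prod_{l \geq 1} (1 - vt^l)^{-\epsilon_l} \leq e^{2vE(t)} \leq e^r. \]
Write $y = i/r > 6$, and note that $rwt \leq 0.015\,i$. Then
\[ \beta_i \leq t^{-i}\left(\frac{2eF}{r}\right)^r \leq \left(\frac{g}{i}\right)^i\left(\frac{(12ey)^{1/y}e^{0.015}}{3}\right)^i. \]
The function $(12ey)^{1/y}$ decreases for $y \geq 6$ and is less than $2.5$ at $y = 6$. Hence $\beta_i \leq (g/i)^i \leq \binom{g}{i}$.

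\textsc{Case (3):} Suppose that $i \geq r\log g$. Since $p < g/3$, we have $\binom{p}{i} \leq 3^{-i}\binom{g}{i}$ and $(p+1)^r \leq g^r \leq e^i$. The first bound of Lemma \ref{upper} gives $\beta_i \leq \binom{g}{i}$.
\end{proof}

When there are enough quadrics, a large deficit appears early on the diagonal for dimension reasons, and no bound on the regularity is needed.

\begin{thm} \label{dense}
If $R$ is a Koszul algebra with $g \geq 4p^{5/3}$, then $\beta_i \leq \binom{g}{i}$ for all $i$.
\end{thm}

\begin{proof}
From $g \leq \binom{p+1}{2}$, we get $p + 1 \geq 8p^{2/3}$. The convex function $p + 1 - 8p^{2/3}$ is negative at $p = 1$ and at $p = 500$, so $p > 500$. It follows that $g > 250p$ and $p^2/g > 1.99$. Set
\[ x = \frac{p(p+1)}{g - p}, \qquad s = \left\lceil \frac{3p^2}{g} \right\rceil. \]
Then $x \leq 1.01p^2/g$, so $ex < s$. Also $6 \leq s \leq 3.51p^2/g < p$.

First suppose that $s \leq i \leq p$. Since $(p + a)(p + 1 - a) \leq p(p+1)$ for $a \geq 1$, the second bound of Lemma \ref{upper} gives $\beta_i \leq (p(p+1))^i/(i!)^2$. Moreover, $\binom{g}{i} \geq (g-p)^i/i!$. By Stirling's inequality,
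\[ \frac{\beta_i}{\binom{g}{i}} \leq \frac{x^i}{i!} \leq \frac{(ex/i)^i}{\sqrt{2\pi i}} \leq \frac{1}{6}. \]
This settles these values of $i$, and it shows that $\delta_s \geq 5/6$.

Now suppose that $2 \leq i < s$. As $s/g < 1/250$, Proposition \ref{deficit} gives $\delta_i \geq 0.41(i/s)^2$. On the other hand, $w \leq p$ implies that
\[ \frac{ws^2}{g} \leq (3.51)^2\frac{p^5}{g^3} \leq \frac{(3.51)^2}{64} < 0.2. \]
Since $s \geq 6$, it follows that $i \leq g/(11w)$. It also follows that $3wi^2/(2g) \leq 0.3(i/s)^2$. By Proposition \ref{off:diagonal} and \eqref{exp},
\[ \beta_i \leq \binom{g}{i}\left(1 + 0.36\left(\frac{i}{s}\right)^2 - 0.41\left(\frac{i}{s}\right)^2\right) < \binom{g}{i}. \]
The cases $i \leq 1$ and $i > p$ are trivial.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If (i) holds, then Corollary \ref{many:quadrics} gives
\[ g \geq \frac{(\hgt I)^2}{2r^2} \geq 1600\,r^2\hgt I = 1600\,r^2\bight I, \]
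so (ii) holds. If (ii) holds, then $g \geq 200\,r^2w(I)$ by Theorem \ref{width:bound}, and Theorem \ref{small:width} applies. Case (iii) is Theorem \ref{dense}.
\end{proof}

\begin{cor} \label{finite}
Fix $r$. Among the Betti tables of unmixed Koszul algebras of regularity $r$, over all fields and in any number of variables, at most finitely many violate the bound of Question \ref{question}.
\end{cor}

\begin{proof}
An algebra that violates the bound has $\hgt I < 3200\,r^4$, so $g$ is bounded in terms of $r$ by Corollary \ref{hub}. By the theorem of Ananyan and Hochster for quadrics \cite{AH}, $p$ is bounded in terms of $g$, independently of the field. The table has $r + 1$ rows and $p + 1$ columns, and Lemma \ref{upper} bounds its entries.
\end{proof}

\begin{rmk}
The opposite range, where the regularity is close to the height, is as hard as the general problem for the projective dimension. Tensoring $R$ with $\kk[z_1, \dots, z_N]/(z_1^2, \dots, z_N^2)$ preserves the Koszul property and adds $N$ to each of $g$, $p$, $r$, and $\hgt I$. So any Koszul algebra with $p > g$ would produce others with $r/\hgt I$ arbitrarily close to $1$.
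\end{rmk}

For bounded regularity, part (ii) of the Main Theorem only asks that $g$ exceed a constant multiple of $\bight I$. This suggests an intermediate goal.

\begin{question}
Is there an absolute constant $C$ such that every Koszul algebra with $g \geq C\bight I$ satisfies $\beta_i^S(R) \leq \binom{g}{i}$ for all $i$?
\end{question}

\end{document}
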